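\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sineb}{\textup{Sine}_\beta}
\newcommand{\Bess}{\textup{Bess}_{a,\beta}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\begin{document}

\title{The random matrix hard edge: range and rate of the transition to the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the square root of the hard edge process, seen in a window of length $2L$ at distance $\lambda$ from the origin, with the $\Sineb$ process. For all $\beta>0$ and $a>-1$, the total variation distance between the two tends to zero if and only if $L=o(\lambda)$. The distance is at most $C(L/\lambda)^\gamma$ for every $\gamma<\min(2/\beta,1/2)$. For $\beta\ge4$ the threshold exponent $2/\beta$ is best possible.
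\end{abstract}

\section{Introduction}

For $\beta>0$ and $a>-1$, the $\beta$-Laguerre ensemble consists of $n$ points $0<\lambda_1<\dots<\lambda_n$ with density proportional to
\begin{equation}\label{laguerre}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_j\lambda_j^{\frac\beta2(a+1)-1}e^{-\frac\beta2\lambda_j}.
\end{equation}
Its lowest points are pressed against the origin, which is called a hard edge. Ram\'irez and Rider \cite{RR} proved that $(n\lambda_j)_{j\le k}$ converges in law, for each $k$, to the lowest $k$ eigenvalues $\Lambda_1<\Lambda_2<\cdots$ of the stochastic Bessel operator
\[
\mathfrak G=-\frac1{\mathfrak m}\frac d{dt}\frac1{\mathfrak s}\frac d{dt},\qquad
\mathfrak m(t)=e^{-(a+1)t-\sigma w(t)},\quad \mathfrak s(t)=e^{at+\sigma w(t)},\quad \sigma=\frac2{\sqrt\beta}.
\]
Here $w$ is a Brownian motion, and $\mathfrak G^{-1}$ is the trace class operator on $L^2(\rr_+,\mathfrak m\,dt)$ with kernel $\int_0^{t\wedge t'}\mathfrak s$. As in \cite{H}, we write $\Bess=\{\sqrt{\Lambda_j}\}$.

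In the bulk, the local limit of $\beta$-ensembles is the translation invariant process $\Sineb$ of Valk\'o and Vir\'ag \cite{VV} and Killip and Stoiciu \cite{KS}. It has density $1/(2\pi)$, while $\Bess$ has asymptotic density $2/\pi$. We therefore set
\[
\cB=4\,\Bess,\qquad \cS=\Sineb.
\]

Holcomb \cite[Theorem 1]{H} proved that $\cB-\lambda$ converges in law to $\cS$ as $\lambda\to\infty$ when $a>0$.\footnote{The 2016 arXiv version states this with the factor $1/4$. Matching the densities requires the factor $4$.} Painchaud \cite{P}, following his work with Paquette at the soft edge \cite{PP}, obtained an operator level transition for every $a>-1$. His result includes vague convergence of the spectral measures, which, as he points out, does not by itself give convergence of the eigenvalue processes. These theorems are stated in weak topologies and without a rate, and they describe a bounded number of points near $\lambda$. Here we determine how large a window can be while remaining indistinguishable from the bulk by any statistic.

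\subsection{Results}

Let $\dd(\lambda,L)$ be the total variation distance between the laws of $(\cB-\lambda)\cap[-L,L]$ and $\cS\cap[-L,L]$, with the convention $\tv(P,Q)=\sup_A|P(A)-Q(A)|$.

\begin{theorem}\label{thm:upper}
Let $\beta>0$, $a>-1$ and $0<\gamma<\min(2/\beta,1/2)$. There is $C=C(\beta,a,\gamma)$ such that
\[
\dd(\lambda,L)\le C\,(L/\lambda)^{\gamma}\qquad\text{for all }1\le L\le\lambda.
\]
\end{theorem}

Thus the two processes can be coupled so that, with probability at least $1-C(L/\lambda)^\gamma$, they have exactly the same points in the window. On windows of length comparable to $\lambda$ the edge can always be detected.

\begin{theorem}\label{thm:lower}
Let $\beta>0$, $a>-1$ and $0<\kappa\le1$. Then
\[
\liminf_{\lambda\to\infty}\dd(\lambda,\kappa\lambda)\ge\tfrac12(\kappa/4)^{2/\beta}.
\]
\end{theorem}

Since $\dd(\lambda,L)$ is nondecreasing in $L$, the two theorems give the exact range of the transition.

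\begin{corollary}
Let $\beta>0$, $a>-1$ and $L=L(\lambda)>0$. As $\lambda\to\infty$, we have $\dd(\lambda,L)\to0$ if and only if $L/\lambda\to0$.
\end{corollary}

Theorem \ref{thm:lower} also shows that Theorem \ref{thm:upper}, as a bound uniform in $L$, fails for every $\gamma>2/\beta$. Its exponent is therefore sharp for $\beta\ge4$, apart from the endpoint. We do not claim that the exponent $1/2$ is sharp for $\beta<4$.

Every distributional limit theorem for $\Sineb$ on $[-L,L]$ now transfers to $\cB$ when $L=o(\lambda)$. For example, by \cite{KVV}, if also $L\to\infty$ then the number of points in the window is asymptotically normal with variance $\frac{2}{\beta\pi^2}\log L$.

The loss of memory within $\Sineb$ itself has been studied recently. Dumaz and Malvy \cite{DM} proved polynomial decay of correlations, and Assiotis and Suzuki \cite{AS} proved tail triviality. Assiotis \cite{A} showed that for $\beta>2$ the truncated pair correlation oscillates with amplitude of order $r^{-4/\beta}$. Our exponent $2/\beta$ is the boundary counterpart of that exponent.

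We describe both processes by phase functions. Let $B$, $\operatorname{Re}Z$ and $\im Z$ be standard Brownian motions, the last two independent. For $x\in\rr$ and $u>0$ consider
\begin{align}
d\phi_x&=x\,du+\frac{b(\phi_x)}u\,du+\frac{\sqrt2\,\sigma}{\sqrt u}\sin\phi_x\,dB,\qquad b(\phi)=\tfrac2\beta\sin2\phi-(2a+1)\sin\phi,\label{hard}\\
d\vartheta_x&=x\,du+\frac\sigma{\sqrt u}\im\big[e^{i\vartheta_x}dZ\big].\label{bulk}
\end{align}
Between two positive times, the solution maps are continuous and nondecreasing in $x$ and in the initial value, and they commute with adding $2\pi$. Put $\nn(\theta)=\lfloor(\theta+\pi)/2\pi\rfloor$. The following is a time reversed form of \cite[Theorem 4]{H}.

\begin{proposition}\label{prop:phase}
There is a family of adapted solutions $\phi_x(u)$ of \eqref{hard}, continuous, odd and nondecreasing in $x$, such that $\nn(\phi_x(1))=\#(\cB\cap(0,x])$ for $x\ge0$. For $c>0$ the families $(\phi_{cx}(u/c))$ and $(\phi_x(u))$ have the same law.
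\end{proposition}

The proof of Theorem \ref{thm:upper} has two parts. First we couple \eqref{hard} and \eqref{bulk} so that the counting functions agree at most locations near $\lambda$. Couplings of driving noises have been used for $\beta$-ensemble limits in \cite{VV2,PP,P}. Ours matches Fourier coefficients on short blocks and combines this with a reflection coupling \cite{LR}, which produces the exponent $2/\beta$. This makes the points close but not equal. We then resample the points in the window from their conditional laws given the exterior, and show that these two laws are close in total variation.

Section 2 proves Proposition \ref{prop:phase} and collects estimates on the two processes. Section 3 deduces Theorem \ref{thm:upper} from a coupling, which is constructed in Section 4. Section 5 proves Theorem \ref{thm:lower}. Throughout, $\|\cdot\|_p$ is the $L^p$ norm of a random variable, $1\le p<\infty$. The constants $C,c>0$ may depend on $\beta,a,\gamma,p$.

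\section{The two counting functions}

We first recall two descriptions of $\cS$.

\begin{theorem}[\cite{KS}; identified with $\Sineb$ in \cite{N}]
Let $W$ be a complex Brownian motion, normalized like $Z$. For each $x$ the equation
\[
d\Psi_x=x\,du+\sigma u^{-1/2}\im[(e^{i\Psi_x}-1)dW]
\]
has a unique solution with $x\Psi_x\ge0$ and $E\Psi_x(u)=xu$. Take a version that is nondecreasing and right continuous in $x$, and let $U$ be independent and uniform on $[0,2\pi]$. Then $\nn(\Psi_x(1)+U)$ is a counting function of $\cS$.
\end{theorem}

A counting function of $\cS$ is determined only up to an additive integer, which may be random. Set
\[
\vartheta_x(u)=\Psi_x(u)+U+\int_1^u\sigma t^{-1/2}\,\im dW(t).
\]
For each $u$, the variable $e^{i\vartheta_0(u)}$ is uniform and independent of $W$. So $\vartheta$ satisfies \eqref{bulk} with $dZ=e^{-i\vartheta_0}dW$. The function $\vartheta_\cdot(u)$, taken modulo constants in $2\pi\zz$, is a Markov process evolving by the flow of \eqref{bulk}. Each $\vartheta_x(1)$ is uniform modulo $2\pi$. By uniqueness, $\Psi$ has the same scaling property as $\phi$.

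\begin{theorem}[{\cite[Theorem 1.1]{DHLM}}]\label{thm:dlr}
Let $I$ be a bounded interval. Given $\cS\setminus I$ and the number of points in $I$, those points have a law $Q_\cS$ with density proportional to
\[
\prod_{i<j}|t_i-t_j|^\beta\prod_i\ \lim_{R\to\infty}\prod_{y\in\cS\setminus I,\ |y|\le R}|1-t_i/y|^\beta.
\]
The limits exist and are positive.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:phase}]
Take $w$ two-sided. For $T>0$ let $(f,q)$ solve
\[
f'=\mathfrak s q,\qquad q'=-(x/4)^2\mathfrak m f,\qquad f(T)=1,\quad q(T)=0.
\]
With $u=e^{-t/2}=\sqrt{\mathfrak s\mathfrak m}$, let $\phi^T_x(u)$ be the continuous branch of $2\arg(f+\frac{4i}x\sqrt{\mathfrak s/\mathfrak m}\,q)$ that vanishes at $t=T$, and let $\phi^T_0=0$. In Stratonovich form,
\[
d\phi^T_x=x\,du+\sin\phi^T_x\circ d\log\sqrt{\mathfrak s/\mathfrak m},\qquad
\log\sqrt{\mathfrak s/\mathfrak m}=-(2a+1)\log u+\sigma w(-2\log u).
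\]
Define $B$ by $d[w(-2\log u)]=\sqrt{2/u}\,dB$. Then $\phi^T_x$ is the solution of \eqref{hard} started from $0$ at time $e^{-T/2}$. In particular it is odd and nondecreasing in $x$.

We have $f(t)=1-(x/4)^2\int_t^T\mathfrak m(r)(\int_t^r\mathfrak s)f(r)\,dr$, and $\int_0^\infty\mathfrak m(r)(\int_0^r\mathfrak s)\,dr<\infty$ almost surely. Iterating this Volterra equation shows that $(f,q)$ converges as $T\to\infty$, locally uniformly in $t$ and in complex $x$. The limit solves the same linear system with $f(\infty)=1$, so it is never $(0,0)$. Hence $\phi^T$ converges to a solution $\phi$ of \eqref{hard} that is real analytic in $x$. Equation \eqref{hard} is invariant under the stated scaling, which only changes $T$, so the law of $\phi$ is invariant too.

The compression of $\mathfrak G^{-1}$ to $[0,T]$ inverts the problem with boundary conditions $f(0)=q(T)=0$. The $k$th eigenvalue of that problem is $(x/4)^2$, where $\phi^T_x(1)=(2k-1)\pi$. The compressions converge in norm, so $\phi_x(1)=(2k-1)\pi$ at $x=4\sqrt{\Lambda_k}$. Finally, $\phi_x(1)$ is strictly increasing, being analytic, nondecreasing and nonconstant.
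\end{proof}

For all real $x$ write $N_\cB(x)=\nn(\phi_x(1))$ and $N_\cS(x)=\nn(\vartheta_x(1))$. Note that $N_\cB$ is the counting function of $\cB\cup(-\cB)$. We next prove the hard edge analogue of Theorem \ref{thm:dlr}. For $\beta=2$ see Bufetov \cite{Bu}.

\begin{proposition}\label{prop:dlr}
Each $N_\cB(x)$ has moments of all orders. Let $I\subset(0,\infty)$ be a bounded interval whose endpoints are almost surely not in $\cB$. Given $\cB\setminus I$ and the number of points in $I$, those points have a law $Q_\cB$ with density proportional to
\begin{equation}\label{dlr}
\prod_{i<j}|t_i^2-t_j^2|^\beta\prod_i\Big(t_i^{\beta(a+1)-1}\prod_{y\in\cB\setminus I}|1-t_i^2/y^2|^\beta\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda^n_j=n\lambda_j$, with $\Lambda^n_j=\infty$ for $j>n$. Fix $s>0$ and an integer $K>1/\beta$. Adding $s$ to every $\Lambda^n_j$ with $j>K$ maps the set of ordered configurations into itself and preserves volume. By \eqref{laguerre}, it multiplies the density by at least $e^{-\beta s/2}\prod_{j>K}(1+s/\Lambda_j^n)^{\beta K-1}$. Therefore
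\[
E\prod_{j>K}(1+s/\Lambda^n_j)^{\beta K-1}\le e^{\beta s/2}.
\]
This gives $P(\Lambda_{2K}<s)\le e^{\beta s/2}2^{-K(\beta K-1)}$, which proves the first claim.

By Jensen's inequality it also gives $E\sum_{j>K}\log(1+1/\Lambda^n_j)\le\beta/(2\beta K-2)$. Together with the finite dimensional convergence, this shows that $(\log(1+1/\Lambda_j^n))_j$ converges in law in $\ell^1$. By Skorokhod's theorem we may assume that $\sum_j|1/\Lambda^n_j-1/\Lambda_j|\to0$ almost surely.

For the process $\{4\sqrt{\Lambda^n_j}\}$, the conditional density in $I$ has the form \eqref{dlr} with an extra factor $\prod_ie^{-\beta t_i^2/(32n)}$. Almost surely, the number of points in $I$ is eventually constant, and the product over exterior points converges uniformly on $I$. So the conditional laws converge to $Q_\cB$ in total variation. Testing against bounded continuous functions, we find that resampling the points in $I$ from $Q_\cB$ preserves the law of $\cB$. This is the second claim.
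\end{proof}

The next estimate is a variant of the oscillatory integral bound in \cite[Section 2]{H}.

\begin{lemma}\label{lem:osc}
Suppose $d\alpha=\omega\,du+A\,du/u+dM$, where $\omega\ne0$ is constant, $|A|\le C$, and $M$ is a continuous martingale with $d[M]\le C\,du/u$. Then for $0<t<t'$,
\[
\Big\|\int_t^{t'}e^{i\alpha}\frac{du}u\Big\|_p\le C\log\Big(1+\frac1{t|\omega|}\Big).
\]
\end{lemma}

\begin{proof}
By It\^o's formula, $d(e^{i\alpha}/u)=i\omega e^{i\alpha}du/u+O(u^{-2})du+ie^{i\alpha}dM/u$. The Burkholder--Davis--Gundy (BDG) inequality gives the bound $C/(t|\omega|)$. If $t|\omega|<1$, apply this from time $1/|\omega|$ on, and use $|e^{i\alpha}|=1$ before that time.
\end{proof}

We use it to bound fluctuations on every scale. For $\cS$, estimates of this type are known; see for example \cite{Le,BSZ}. The proof below covers both processes.

\begin{proposition}\label{prop:mom}
Let $\theta$ be $\phi$ or $\vartheta$, and let $h(x)=\nn(\theta_x(1))-x/2\pi$.
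\begin{enumerate}
\item[(a)] $E|\theta_x(u)-\theta_y(u)|\le Cu|x-y|$. For $\theta=\phi$ we assume here that $ux,uy\ge1$.
\item[(b)] $\|\theta_x(u)-\theta_y(u)-(x-y)u\|_p\le C\log(2+u|x-y|)$ for all real $x,y$.
\item[(c)] If $\int g=0$ and $|g(x)|\le r/(r+|x-x_0|)^2$ for some $r>0$ and $x_0\in\rr$, then $\|\int gh\|_p\le C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By monotonicity it is enough to compare means. For $\vartheta$ use $E\Psi_x(u)=xu$. For $\phi$, scaling gives $E\phi_x(u)=E\phi_1(xu)$. This is finite by Proposition \ref{prop:dlr}, and the drift of $\phi_1$ is bounded on $[1,\infty)$.

(b) Take $p\ge2$ and, by scaling, $u=1$. Suppose first that $|x-y|\le1$. For $\phi$, the case $x,y\in[-3,3]$ follows from Proposition \ref{prop:dlr}, so by symmetry we may assume $2\le y\le x$. At time $t=1/y$ both phases have bounded moments, by scaling. For $\vartheta$ we let $t\downarrow0$.

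After time $t$, the process $\theta_x-\theta_y-(x-y)u$ has drift $O(\zeta/u)$ and diffusion coefficient $O(\zeta/\sqrt u)$, where $\zeta=1\wedge|\theta_x-\theta_y|$. By (a), $\|\zeta(u)\|_p\le Cu^{1/p}$. The BDG and Minkowski inequalities give a bound $C$.

If $|x-y|>1$, use this bound at time $1/|x-y|$. From then on the drift contributes $O(\log|x-y|)$, and the quadratic variation is also $O(\log|x-y|)$.

(c) Call $g$ an atom if $\int g=0$, $g$ is supported in an interval of some length $r$, and $|g|\le1/r$. We first treat atoms. We may replace $2\pi h(x)$ by $\theta_x(1)-x$, at a bounded cost. If $r\le1$, apply (b). Otherwise put $t=1/r$ and write
\[
\int g(x)(\theta_x(1)-x)\,dx=\int g(x)(\theta_x(t)-xt)\,dx+\int g(x)\int_t^1b(\theta_x)\frac{du}u\,dx+M,
\]
where $M$ is a stochastic integral and the middle term is absent for $\vartheta$. The first term is bounded in $L^p$ by (b), since $\int g=0$. By Lemma \ref{lem:osc}, the norm of the second is at most $C\int|g(x)|\log(1+r/|x|)\,dx\le C$. Finally,
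\[
[M]\le C\int_t^1\Big|\int g(x)e^{i\theta_x}dx\Big|^2\frac{du}u=C\iint g(x)g(y)\int_t^1e^{i(\theta_x-\theta_y)}\frac{du}u\,dx\,dy.
\]
By Lemma \ref{lem:osc}, each $L^p$ norm of this is at most $C\iint|g(x)g(y)|\log(1+r/|x-y|)\,dx\,dy\le C$. The BDG inequality finishes the case of atoms.

For general $g$, let $g_k$ be the restriction of $g$ to $[x_0-2^kr,x_0+2^kr]$ minus its average over that interval. This average is $O(4^{-k}/r)$. Hence $g_0$ and $2^k(g_k-g_{k-1})$ are bounded multiples of atoms. By (b), $\int g_kh\to\int gh$ in $L^p$, and we sum over $k$.
\end{proof}

\section{The transition in total variation}

Fix $0<\gamma<\min(2/\beta,1/2)$. In this section and the next, $L\ge1$ and
\[
\delta=L/\lambda\le1/100,\qquad \ell=\log(1/\delta),\qquad J=[\lambda/2,3\lambda/2].
\]
For larger $\delta$, Theorem \ref{thm:upper} is trivial. We need the following coupling.

\begin{proposition}\label{prop:coupling}
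There is a coupling of $\cB$ and $\cS$, and a choice of the additive integer in $N_\cS$, such that $D=N_\cB-N_\cS$ satisfies, for $x,x'\in J$,
\begin{align}
E|D(x)|&\le C\delta^\gamma\ell\,(1+|x-\lambda|/L),\label{D1}\\
E|D(x)-D(x')|&\le C(|x-x'|/L)^c\qquad\text{if }1\le|x-x'|\le L,\label{D2}\\
\|D(x)\|_p&\le C\ell.\label{D3}
\end{align}
\end{proposition}

The role of \eqref{D2} is to avoid a loss of $\log L$ at the ends of the window. Such a loss would not allow the full range $L=o(\lambda)$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Since $\cS$ is translation invariant, it suffices to compare $\cB$ and $\cS$ on an interval $I=[z_-,z_+]$ containing $[\lambda-L,\lambda+L]$. Let $\mu$ be the sum of their intensity measures. By Proposition \ref{prop:mom}(b), $\mu$ is uniformly bounded on unit intervals. By the weak type maximal inequality, we can choose deterministic $z_\pm$ within distance $1$ of $\lambda\pm L$ such that
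\begin{equation}\label{ends}
\mu([z_\pm-r,z_\pm+r])\le Cr\qquad(0<r\le1).
\end{equation}
In particular Proposition \ref{prop:dlr} applies to $I$.

\medskip\noindent\textit{Resampling.}
Use the coupling of Proposition \ref{prop:coupling}, and let $\mathcal G=\{D(z_-)=D(z_+)=0\}$. Since $D$ is integer valued, $P(\mathcal G^c)\le C\delta^\gamma\ell$. Given the coupled processes, sample $\xi\sim Q_\cS$ and $\xi'\sim Q_\cB$ independently.

On $\mathcal G$ the two samples have the same number of points, and we can write $dQ_\cB/dQ_\cS=e^V$. Then
\[
\tv(Q_\cS,Q_\cB)\le\tv(Q_\cS\otimes Q_\cB,Q_\cB\otimes Q_\cS)=\iint\big(1-e^{V(\xi)-V(\xi')}\big)_+\,Q_\cS(d\xi)\,Q_\cB(d\xi').
\]
The laws of $\cS\cap I$ and $\cB\cap I$ are the averages of $Q_\cS$ and $Q_\cB$, so
\begin{equation}\label{tvV}
\dd(\lambda,L)\le P(\mathcal G^c)+E\big[|V(\xi')-V(\xi)|;\mathcal G\big].
\end{equation}

For $t\in I$, let $H_\cB(t)=\#(\xi'\cap[z_-,t])-\#(\cB\cap[z_-,t])$, and let $H_\cB=0$ off $I$. Define $H_\cS$ in the same way from $\xi$ and $\cS$. Put
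\[
H=H_\cB-H_\cS+D\ind_I,\qquad \widetilde H=H_\cB-\tfrac12H.
\]
On $\mathcal G$ we have $dH=\xi'-\xi$ and $d\widetilde H=\frac12(\xi+\xi')-(\cB\cap I)$ as measures.

Resampling preserves the law of each process. Apply Proposition \ref{prop:mom}(c), before and after resampling, to $(2r)^{-1}(\ind_{[z_\pm-r,z_\pm]}-\ind_{[z_\pm,z_\pm+r]})$. This shows that the integrals of $H_\cB$ and $H_\cS$ over a subinterval of $I$ of length $r$ with an endpoint at $z_\pm$ have $L^p$ norm at most $Cr$. A nonnegative monotone function $k$ on $I$ is a mixture of indicators of such subintervals. With \eqref{D3} we get, for every such $k$,
\begin{equation}\label{mono}
\Big\|\int_IkH\Big\|_p+\Big\|\int_Ik\widetilde H\Big\|_p\le C\ell\int_Ik.
\end{equation}

\medskip\noindent\textit{The density ratio.}
Let $\nu=\beta(a+\frac12)-1$. By Theorem \ref{thm:dlr} and Proposition \ref{prop:dlr}, up to a constant, $V(\xi)$ equals
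\[
\frac\beta2\sum_{t,t'\in\xi}\log(t+t')+\sum_{t\in\xi}\Big(\nu\log t+\beta\sum_{y\in\cB\setminus I}\log\Big|1-\frac{t^2}{y^2}\Big|-\beta\sum_{y\in\cS\setminus I}\log\Big|1-\frac ty\Big|\Big),
\]
where the exterior sums are limits over $|y|\le R$. The difference of the quadratic terms for $\xi'$ and $\xi$ is $\beta$ times the integral of $\log(t+t')$ against $(\xi'-\xi)\otimes\frac12(\xi+\xi')$. Hence, on $\mathcal G$,
\[
V(\xi')-V(\xi)=\beta\lim_{R\to\infty}\int_I\int_{[-R,R]\setminus I}\log|t-y|\,dD^*(y)\,dH(t),
\]
where
\[
D^*(y)=D(y)-\tfrac\nu\beta\ind_{\{y<0\}}-\widetilde H(-y).
\]
Here we used that $N_\cB$ also counts the reflected points. On $\mathcal G$, both $H$ and $D^*$ vanish near $z_\pm$. By Proposition \ref{prop:mom}(b), $D^*(\pm R)/R\to0$ in probability and $D^*(y)/y^2$ is integrable at infinity. Integrating by parts in both variables gives
\begin{equation}\label{energy}
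V(\xi')-V(\xi)=\beta\int_{I^c}\int_I\frac{H(t)D^*(y)}{(t-y)^2}\,dt\,dy\qquad\text{on }\mathcal G.
\end{equation}

\medskip\noindent\textit{The part $y\in J\setminus I$.}
Let $z$ be the endpoint of $I$ nearest to $y$, and $r=|y-z|$. On $\mathcal G$, $D^*(y)$ equals $A(y):=D(y)-D(z)$. By \eqref{D1}, \eqref{D2} and \eqref{ends},
\[
\|A(y)\|_1\le C\begin{cases}\min(\delta^\gamma\ell,\,r),&r\le1,\\ \min(\delta^\gamma\ell,\,(r/L)^c),&1\le r\le L,\\ \delta^\gamma\ell\,r/L,&r\ge L.\end{cases}
\]
By \eqref{mono}, $K(y)=\int_IH(t)(t-y)^{-2}dt$ satisfies $\|K(y)\|_p\le C\ell\min(1/r,L/r^2)$. For $0<\eps<1$, H\"older's inequality gives
\[
E|A(y)K(y)|\le\|A(y)\|_1^{1-\eps}\,\|A(y)\|_2^{\eps}\,\|K(y)\|_{2/\eps}.
\]
Use \eqref{D3} for the middle factor and integrate over the three ranges of $r$. This part of \eqref{energy} contributes at most $C_\eps\delta^{\gamma(1-\eps)}\ell^3$ to \eqref{tvV}.

\medskip\noindent\textit{The part $y\notin J$.}
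For $t\in I$ let $\Phi(t)=\int_{J^c}D^*(y)(t-y)^{-2}dy$. We claim that
\[
\|\Phi(t)\|_2\le C\ell/\lambda,\qquad\|\Phi'(t)\|_2\le C\ell/\lambda^2.
\]
Subtract from $\lambda(t-y)^{-2}\ind_{J^c}(y)$ the bounded multiple of $\lambda^{-1}\ind_J(y)$ that makes its integral zero. Up to a constant factor, the result satisfies the hypothesis of Proposition \ref{prop:mom}(c) with $r=x_0=\lambda$. Its integral against $D$ is thus bounded in $L^2$. The subtracted term is controlled by \eqref{D3}. The term of $D^*$ containing $\nu$ contributes $O(1/\lambda)$ to $\Phi$, and the term containing $\widetilde H$ is controlled by \eqref{mono}. The same argument with $\lambda^2(t-y)^{-3}$ bounds $\Phi'$.

Now
\[
\int_IH\Phi=\Phi(z_-)\int_IH+\int_I\Phi'(s)\int_s^{z_+}H(t)\,dt\,ds.
\]
By \eqref{mono} and Cauchy--Schwarz, its $L^1$ norm is at most $C\delta\ell^2$.

Altogether $\dd(\lambda,L)\le C_\eps\delta^{\gamma(1-\eps)}\ell^3$. Since $\eps$ and $\gamma<\min(2/\beta,1/2)$ were arbitrary, the theorem follows.
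\end{proof}

\section{The coupling}

Choose the integer $m$ with $4L\le4^m<16L$, and put $u_j=4^{j-m}$ for $j\in\zz$. Thus $u_m=1$, $u_0$ is comparable to $1/L$, and $\lambda u_0$ is comparable to $1/\delta$.

On a time interval $[u,4u]$, let $F_x$ and $G_x$ be the solution maps of \eqref{hard} and \eqref{bulk}. Scaling and Gronwall's inequality give
\begin{equation}\label{lip}
\|F_x(\theta)-F_{x'}(\theta')\|_p+\|G_x(\theta)-G_{x'}(\theta')\|_p\le C(|\theta-\theta'|+u|x-x'|).
\end{equation}
The same bound holds for the supremum of the differences over the time interval. We use two lemmas, which are proved at the end of the section.

\begin{lemma}\label{lem:stage}
Let $v=\lambda u\ge2$ and let $k\ge1$ be an integer. The increments of $B$ and $Z$ on $[u,4u]$ can be coupled so that $R_x=F_x-G_x$ satisfies, for all $x\in J$ and $\theta\in\rr$,
\begin{equation}\label{R1}
\|R_x(\theta)\|_p\le C\Big(\frac kv+\min\Big(\frac1k,\frac{|x-\lambda|}\lambda\Big)\Big)^{1/2}.
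\end{equation}
If $k=1$, then also
\begin{equation}\label{R2}
\|R_x(\theta)-R_\lambda(\theta')\|_p\le Cv^{-\gamma}(|\theta-\theta'|+u|x-\lambda|).
\end{equation}
\end{lemma}

For two nondecreasing right continuous functions $x\mapsto\theta_x$ and $x\mapsto\theta'_x$, write
\[
\eta=\dist(\theta_\lambda-\theta'_\lambda,2\pi\zz),\quad \alpha=\theta_x-\theta_\lambda,\quad \alpha'=\theta'_x-\theta'_\lambda,\quad \rho_x(\theta,\theta')=\eta+|\alpha-\alpha'|.
\]
Each $\rho_x$ is a pseudometric on such functions modulo constants in $2\pi\zz$.

\begin{lemma}\label{lem:reflect}
Let $0<t\le u_0$. The two solution families of \eqref{bulk} started at time $t$ from $\theta$ and $\theta'$ can be coupled so that, for every $x$,
\[
E\rho_x(\theta(u_0),\theta'(u_0))\le|\alpha-\alpha'|+C\eta^{2\gamma}\Big[|\alpha|+|\alpha'|+(t/u_0)^\gamma(1+u_0|x-\lambda|)\Big].
\]
Here $\eta,\alpha,\alpha'$ are computed from the initial data.
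\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:coupling}]
Let $x\in J$. None of the couplings below depends on $x$.

\medskip\noindent\textbf{Step 1: Up to time $u_0$.}
Choose $j_0\le0$ with $2\le\lambda u_{j_0}<8$, so that $|j_0|\le C\ell$. For $j_0\le j\le0$, start from the function $\phi(u_j)$ at time $u_j$ and run \eqref{bulk} until $u_0$ with independent noise. Call the resulting law $\mu_j$. Then $\mu_0$ is the law of $\phi(u_0)$.

To couple $\mu_{j+1}$ with $\mu_j$, use Lemma \ref{lem:stage} with $k=1$ on $[u_j,u_{j+1}]$. Then apply Lemma \ref{lem:reflect} at time $t=u_{j+1}$ to
\[
\theta_x=F_x(\phi_x(u_j)),\qquad\theta'_x=G_x(\phi_x(u_j)).
\]
Put $v=\lambda u_j$ and $A=|\phi_x(u_j)-\phi_\lambda(u_j)|+u_j|x-\lambda|$. Conditionally on $\phi(u_j)$, the bounds \eqref{lip}--\eqref{R2} give
\[
\|\eta\|_2\le Cv^{-1/2},\qquad\|\alpha\|_2+\|\alpha'\|_2\le CA,\qquad\|\alpha-\alpha'\|_1\le Cv^{-\gamma}A.
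\]
By Proposition \ref{prop:mom}(a), $EA\le Cu_j|x-\lambda|\le C(u_j/u_0)^\gamma u_0|x-\lambda|$. So under this coupling
\begin{equation}\label{hybrid}
E\rho_x\le Cv^{-\gamma}(u_j/u_0)^\gamma(1+u_0|x-\lambda|)\le C\delta^\gamma(1+|x-\lambda|/L).
\end{equation}
To couple $\mu_{j_0}$ with the law of $\vartheta(u_0)$, apply Lemma \ref{lem:reflect} to independent samples of $\phi(u_{j_0})$ and $\vartheta(u_{j_0})$. Since $\eta\le\pi$ and $\lambda u_{j_0}<8$, we obtain \eqref{hybrid} again.

Glue these $O(\ell)$ couplings along their common marginals. Add a constant in $2\pi\zz$ to $\vartheta(u_0)$ so that $|\phi_\lambda(u_0)-\vartheta_\lambda(u_0)|\le\pi$. Writing $\Delta_j(x)=\phi_x(u_j)-\vartheta_x(u_j)$, we have
\begin{equation}\label{start}
E|\Delta_0(x)|\le C\delta^\gamma\ell(1+|x-\lambda|/L),\qquad\|\Delta_0(x)\|_p\le C\ell.
\end{equation}
The second bound follows from Proposition \ref{prop:mom}(b).

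\medskip\noindent\textbf{Step 2: From time $u_0$ to time $1$.}
For $0\le j<m$, drive $\phi$ and $\vartheta$ on $[u_j,u_{j+1}]$ by the coupling of Lemma \ref{lem:stage} with $k=2^j$, independently of the past. Both marginal laws are then correct. The right side of \eqref{R1} is at most $Ce_j$, where
\[
e_j=\min\big(2^{-j},(L+|x-\lambda|)/\lambda\big)^{1/2}.
\]
Since $\gamma<1/2$,
\begin{equation}\label{sume}
\sum_{j\ge0}e_j+e_{m-1}^{2\gamma}\le C\delta^\gamma(1+|x-\lambda|/L).
\end{equation}

Let $Y$ be the difference of two solutions of \eqref{bulk} with the same $x$ and the same noise. It is a martingale of constant sign with $d[Y]=4\sigma^2\sin^2(Y/2)\,du/u$, and it does not reach $2\pi\zz$ unless it starts there. For $f(y)=|\sin(y/2)|^{1/2}$ one computes $2\sigma^2\sin^2(y/2)f''\le-f/(2\beta)$ off $2\pi\zz$. Consequently
\begin{align*}
E|G_x(\theta)-G_x(\theta')|&=|\theta-\theta'|,\\
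Ef(G_x(\theta)-G_x(\theta'))&\le4^{-1/(2\beta)}f(\theta-\theta'),\\
\|G_x(\theta)-G_x(\theta')-(\theta-\theta')\|_p&\le Cf(\theta-\theta')^2.
\end{align*}
The last bound comes from \eqref{lip} and periodicity. We apply these three facts to
\[
\Delta_{j+1}(x)=R_x(\phi_x(u_j))+G_x(\phi_x(u_j))-G_x(\vartheta_x(u_j)).
\]

The first gives $E|\Delta_{j+1}|\le E|\Delta_j|+Ce_j$. By \eqref{start} and \eqref{sume},
\begin{equation}\label{L1}
E|\Delta_j(x)|\le C\delta^\gamma\ell(1+|x-\lambda|/L)\qquad(0\le j\le m).
\end{equation}
Since $f$ is $\frac12$-H\"older, the second gives $Ef(\Delta_{j+1})\le4^{-1/(2\beta)}Ef(\Delta_j)+C2^{-j/4}$. Hence $Ef(\Delta_j)\le Ce^{-cj}$. The third then gives $\|\Delta_{j+1}-\Delta_j\|_p\le Ce^{-cj}$, and so
\begin{equation}\label{freeze}
\|\Delta_m(x)-\Delta_j(x)\|_p\le Ce^{-cj}\qquad(0\le j\le m).
\end{equation}

\medskip\noindent\textbf{Step 3: From phases to counting functions.}
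We always have $|2\pi D(x)-\Delta_m(x)|\le2\pi$. So \eqref{start} and \eqref{freeze} imply \eqref{D3}.

Suppose that $\Delta_m(x)$ is within $\eps$ of $2\pi\zz$ and $\vartheta_x(1)$ is not within $\eps$ of $\pi+2\pi\zz$. Then $|2\pi D(x)-\Delta_m(x)|\le\eps$. Recall that $\vartheta_x(1)$ is uniform modulo $2\pi$ and $Ef(\Delta_m)\le CL^{-c}$. Taking $\eps$ to be a small negative power of $L$ and decreasing $c$, we get $E|2\pi D(x)-\Delta_m(x)|\le CL^{-c}$. By \eqref{freeze} and Proposition \ref{prop:mom}(a),
\[
E|D(x)-D(x')|\le C\big(L^{-c}+e^{-cj}+4^j|x-x'|/L\big)\qquad(0\le j\le m).
\]
Choosing $j$ with $4^j\le(L/|x-x'|)^{1/2}<4^{j+1}$ proves \eqref{D2}.

For \eqref{D1}, consider the last interval $[1/4,1]$. The variable $G_x(\theta)-\theta$ is Gaussian with mean $3x/4$ and variance $\sigma^2\log4$, so its density modulo $2\pi$ is bounded. Hence $\theta\mapsto E\,\nn(G_x(\theta))$ is Lipschitz. By monotonicity,
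\[
E|\nn(G_x(\theta))-\nn(G_x(\theta'))|\le C|\theta-\theta'|.
\]
With $\eps=e_{m-1}^{2\gamma}$, the same density bound gives
\[
E|\nn(F_x(\theta))-\nn(G_x(\theta))|\le C\eps+E\big[1+|R_x(\theta)|;\,|R_x(\theta)|>\eps\big]\le C\eps.
\]
The last step uses $2\gamma<1$ and \eqref{R1} with $p$ large. Apply these two bounds with $\theta=\phi_x(1/4)$ and $\theta'=\vartheta_x(1/4)$. Then \eqref{sume} and \eqref{L1} give \eqref{D1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stage}]
By scaling take $u=1$ and $\lambda=v$. Let $r=2\pi k/\lambda$. We always have $\|R_x(\theta)\|_p\le C$, so for \eqref{R1} we may assume $r\le1$. Put $t_l=1+lr$. Divide $[1,4]$ into blocks $[t_l,t_{l+1}]$ and a remainder of length less than $r$. The pairs of noises on different blocks will be independent, and on the remainder we take $B$ and $Z$ independent.

On one block use the orthonormal basis $\chi_j(t)=r^{-1/2}e^{2\pi ijt/r}$, $j\in\zz$. The variables $\int\chi_j\,dZ$, $j\in\zz$, are independent rotation invariant complex Gaussians of variance $2$. So are the variables $\sqrt2\int\chi_j\,dB$, $j\ge1$. We couple the noises so that these coefficients agree for all $j\ge1$.

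Let $\zeta_l=\sqrt2\int e^{ixt}dB$ and $\zeta'_l=\int e^{ixt}dZ$, with the integrals taken over the $l$th block. Expand $e^{ixt}$ in the basis. Only the indices $j\le0$ contribute to the Gaussian variable $\zeta_l-\zeta_l'$, so
\begin{equation}\label{fourier}
\|\zeta_l-\zeta_l'\|_p^2\le C\sum_{j\le0}\frac{\sin^2(xr/2)}{r(x-2\pi j/r)^2}\le\frac C\lambda\sin^2\frac{(x-\lambda)r}2\le Cr\min\Big(\frac1k,\frac{|x-\lambda|}\lambda\Big).
\end{equation}
We used $x\ge\lambda/2$ and $\lambda r=2\pi k$.

Write the solutions of \eqref{hard} and \eqref{bulk} started from $\theta$ as $xt+X(t)$ and $xt+X'(t)$. Over a time at most $r$, each of $X,X'$ changes by $O(\sqrt r)$ in $L^p$. By Lemma \ref{lem:osc}, the integrated drift of $X$ is $O(1/\lambda)$ in $L^p$. In the stochastic integral, replace $X$ and $t^{-1/2}$ by their values at the start of each block. The BDG inequality in the filtration of $B$ gives
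\[
X(t_n)=X(1)+\sum_{l<n}\sigma t_l^{-1/2}\im[e^{iX(t_l)}\zeta_l]+O_{L^p}(\sqrt r).
\]
The same argument in the filtration of $Z$ gives this formula for $X'$ and $\zeta'_l$. The difference of the two sums is a martingale in the filtration generated by whole blocks. For $p\ge2$, Burkholder's inequality yields
\[
\|X(t_n)-X'(t_n)\|_p^2\le Cr+C\sum_{l<n}\Big(r\|X(t_l)-X'(t_l)\|_p^2+\|\zeta_l-\zeta'_l\|_p^2\Big).
\]
There are at most $3/r$ blocks, and the remainder adds $O(\sqrt r)$ to the norm. Gronwall's inequality and \eqref{fourier} prove \eqref{R1}.

Now let $k=1$. If $|x-\lambda|>1$, then \eqref{R2} follows from \eqref{R1}. On the strip $|x-\lambda|\le1$, $\theta\in\rr$, we have $\|R_x(\theta)\|_p\le Cv^{-1/2}$. The parameter $x$ enters both equations only as an additive drift, and the other coefficients have bounded derivatives of all orders. By the variational equations, every derivative of $F$ and $G$ in $(x,\theta)$ of order at least one is bounded in $L^p$, uniformly in $x$ and $\theta$. The Landau--Kolmogorov inequality of order $n$, applied in each variable to the $L^p$ valued function $R$, gives
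\[
\|\nabla R\|_p\le C_n\,v^{-\frac12(1-1/n)}
\]
on the strip. Taking $n$ large proves \eqref{R2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reflect}]
Put $y=x-\lambda$ and $dW=e^{i\theta_\lambda(u)}dZ$. Then $W$ is a complex Brownian motion, and
\[
d\theta_\lambda=\lambda\,du+\sigma u^{-1/2}\im dW,\qquad d\alpha(u)=y\,du+\sigma u^{-1/2}\im[(e^{i\alpha(u)}-1)dW].
\]
The second family satisfies the same equations with a Brownian motion $W'$. Take $dW'=d\overline W$ until the first time $\tau$ at which $\theta_\lambda-\theta'_\lambda\in2\pi\zz$, and $dW'=dW$ afterwards.

Before $\tau$, the difference $\theta_\lambda-\theta_\lambda'$ is a Brownian motion of variance $16/\beta$ in the time $\log(u/t)$. On $(0,2\pi)$ its principal Dirichlet eigenfunction is $\sin(\cdot/2)$, with eigenvalue $2/\beta$. Hence the first term of $\rho_x$ at time $u_0$ has mean at most $C\eta(t/u_0)^{2/\beta}$. Moreover, $T=\log(\tau/t)$ satisfies the standard exit time bound
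\[
P(T>s)\le C\eta(1+s^{-1/2})e^{-2s/\beta}.
\]
With $q=1/(2\gamma)>1$, this implies $\|(T\wedge1)^{1/2}\|_q\le C\eta^{2\gamma}$.

Let $\tau_0=\tau\wedge u_0$ and $\tau_1=\tau_0\wedge2t$. After $\tau$, the process $\alpha(u)-\alpha'(u)$ is a martingale of constant sign. Therefore $E|\alpha(u_0)-\alpha'(u_0)|=E|\alpha(\tau_0)-\alpha'(\tau_0)|$. It remains to bound $E|\alpha(\tau_0)-\alpha|$ and its primed analogue.

By the pathwise form of \eqref{lip}, the variable $S=t|y|+\sup_{[t,2t]}|\alpha(u)|$ satisfies $\|S\|_p\le C(|\alpha|+t|y|)$. The BDG and H\"older inequalities give
\[
E|\alpha(\tau_1)-\alpha|\le CE\big[S(T\wedge1)^{1/2}\big]\le C\eta^{2\gamma}(|\alpha|+t|y|).
\]
Since $\alpha(u)$ has the sign of $y$, the process $|\alpha(u)|-|y|u$ is a martingale. By optional stopping,
\begin{align*}
E|\alpha(\tau_0)-\alpha(\tau_1)|&\le2E[S;\tau>2t]+|y|\,E(\tau_0-2t)_+\\
&\le C\eta^{2\gamma}(|\alpha|+t|y|)+C\eta|y|\int_t^{u_0}(t/u)^\gamma du.
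\end{align*}
Both $t$ and the last integral are at most $Cu_0(t/u_0)^\gamma$, and $\eta\le C\eta^{2\gamma}$. The same bounds hold for $\alpha'$, and the lemma follows.
\end{proof}

\section{The lower bound}

The points in a window determine the fractional part of any average of the counting function over that window. For $\cS$, translation invariance makes the first Fourier coefficient of this fractional part small. For $\cB$ we compute the modulus of the coefficient with a loop equation, following the method of Johansson \cite{J}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $g$ be a smooth probability density, compactly supported in $(1-\kappa,1+\kappa)$ and symmetric about $1$. Let $f(s)=\int_{|s|}^\infty g$. For a configuration $\mathcal X$ put
\[
\mathcal O(\mathcal X)=\exp\Big(2\pi i\sum_{x\in\mathcal X,\ |x-\lambda|\le\kappa\lambda}f(x/\lambda)\Big).
\]
Then $2\,\dd(\lambda,\kappa\lambda)\ge|E\mathcal O(\cB)|-|E\mathcal O(\cS)|$.

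\medskip\noindent\textit{The bulk.}
With $g_\lambda=\lambda^{-1}g(\cdot/\lambda)$ we have $\mathcal O(\cS)=\exp(2\pi i\int g_\lambda N_\cS)$. Replacing $g_\lambda$ by $g_\lambda(\cdot-\pi)$ does not change the law of this variable. By Proposition \ref{prop:mom}(c), it changes $\int g_\lambda N_\cS$ by $\frac12+O_{L^1}(1/\lambda)$. Hence $E\mathcal O(\cS)\to0$.

\medskip\noindent\textit{The hard edge.}
Let $h(x)=N_\cB(x)-x/2\pi$, $X=\int_0^\infty f(x/\lambda)\,dh(x)$ and $\varphi(\omega)=Ee^{i\omega X}$. On the positive axis, $f(x/\lambda)$ is $0$ or $1$ outside the window. So $|E\mathcal O(\cB)|=|\varphi(2\pi)|$.

Write $\mathcal Hk(s)=\mathrm{p.v.}\int k(t)(t-s)^{-1}dt$, so that $\mathcal H^2=-\pi^2$. Define
\[
\psi(s)=-\pi^{-2}\mathcal Hf(s)=\frac1{\pi^2}\int g(t)\log\Big|\frac{t+s}{t-s}\Big|\,dt,\qquad\Sigma^2=\frac1\beta\int\psi g.
\]
Then $\mathcal H\psi=f$, and $\psi$ is smooth and odd with $|\psi^{(k)}(s)|\le C_k(1+|s|)^{-1-k}$. For $R\ge2$ let $\psi_R=\psi\,\chi(\cdot/R)$, where $\chi$ is smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

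We first control the effect of this cutoff. Write $\psi-\psi_R=R^{-1}\zeta(\cdot/R)$. The odd function $\zeta$ satisfies the same derivative bounds as $\psi$, uniformly in $R$. So $(\mathcal H\zeta)'$ is bounded. Since $\zeta'$ is even and has integral zero,
\[
(\mathcal H\zeta)'(s)=\frac2s\,\mathrm{p.v.}\int_0^\infty\frac{t^2\zeta'(t)}{t^2-s^2}\,dt=O(s^{-2}).
\]
Thus $(f-\mathcal H\psi_R)'$ is odd and bounded by $C(R+|s|)^{-2}$. Integrate by parts and apply Proposition \ref{prop:mom}(c) with $r=R\lambda$, using that $h$ is odd almost everywhere. This gives
\begin{equation}\label{cut}
\Big\|X-\int_0^\infty\mathcal H\psi_R(x/\lambda)\,dh(x)\Big\|_1\le C/R.
\end{equation}

Apply Proposition \ref{prop:dlr} on an interval $(0,A)$ with $A>2R\lambda$, and integrate by parts along the vector field $\sum_j\psi_R(x_j/\lambda)\partial_{x_j}$. There are no boundary terms, because $\psi_R(s)=O(s)$ at $0$, $\beta(a+1)>0$, and the density vanishes at collisions. With $s_j=x_j/\lambda$ running over $\cB/\lambda$, we get
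\begin{equation}\label{loop}
E\Big[e^{i\omega X}\Big(\frac\beta{2\lambda}\sum_{j,k}\Gamma(s_j,s_k)+\frac1\lambda\sum_j\Gamma_1(s_j)-\frac{i\omega}\lambda\sum_j(\psi g)(s_j)\Big)\Big]=0,
\end{equation}
where, with $\nu=\beta(a+\frac12)-1$ as before,
\[
\Gamma(s,t)=\frac{\psi_R(s)-\psi_R(t)}{s-t}+\frac{\psi_R(s)+\psi_R(t)}{s+t},\qquad\Gamma_1(s)=\Big(1-\frac\beta2\Big)\psi_R'(s)+\nu\frac{\psi_R(s)}s.
\]
The function $\Gamma$ is smooth and vanishes when $s,t>2R$. For $s,t\ge0$, it and its derivatives are $O_R((1+s+t)^{-2})$. Also $\int_0^\infty\Gamma(s,t)\,dt=\mathcal H\psi_R(s)$.

Substitute $dN_\cB=dx/2\pi+dh$ in each sum in \eqref{loop}. By Proposition \ref{prop:mom}(b), $\|h(x)\|_2\le C\log(2+x)$. The term quadratic in $h$ is therefore
\[
\frac\beta{2\lambda}\int_0^\infty\!\!\int_0^\infty\partial_s\partial_t\Gamma(s,t)\,h(\lambda s)h(\lambda t)\,ds\,dt,
\]
whose $L^1$ norm is $O_R(\lambda^{-1}\log^2\lambda)$. In the two single sums, the terms containing $h$ are $O_R(\lambda^{-1}\log\lambda)$ in $L^1$. The cross terms of the double sum equal $\frac\beta{2\pi}\int_0^\infty\mathcal H\psi_R(x/\lambda)\,dh(x)$. The deterministic terms are $-i\omega\beta\Sigma^2/2\pi$ and a real constant that does not depend on $\omega$.

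Using \eqref{cut}, we obtain a real number $M=M(\lambda,R)$ such that, uniformly for $0\le\omega\le2\pi$,
\[
\varphi'(\omega)=(iM-\omega\Sigma^2)\varphi(\omega)+O(1/R)+O_R(\lambda^{-1}\log^2\lambda).
\]
Multiply by $e^{-iM\omega+\omega^2\Sigma^2/2}$, whose modulus does not depend on $M$, and integrate. Letting $\lambda\to\infty$ and then $R\to\infty$ gives
\[
\lim_{\lambda\to\infty}|\varphi(2\pi)|=e^{-2\pi^2\Sigma^2}=\exp\Big(-\frac2\beta\iint g(s)g(t)\log\frac{s+t}{|s-t|}\,ds\,dt\Big).
\]

\medskip\noindent\textit{The choice of $g$.}
By Jensen's inequality, $\iint g(s)g(t)\log(s+t)\,ds\,dt\le\log2$. For $\kappa'<\kappa$, the logarithmic potential of the arcsine law on $[1-\kappa',1+\kappa']$ is at most $\log(2/\kappa')$ everywhere. Let $g$ be the convolution of this law with a narrow even mollifier. Its potential obeys the same bound, so the limit above is at least $(\kappa'/4)^{2/\beta}$. Letting $\kappa'\uparrow\kappa$ completes the proof.
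\end{proof}

\end{document}
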